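\documentclass[11pt,oneside,leqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Imm}{Im}
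\DeclareMathOperator{\Ree}{Re}
\allowdisplaybreaks

\begin{document}

\title[NNLS with general step-like data]{The nonlocal nonlinear Schr\"odinger equation with oscillatory boundary conditions: general spectral data and transition zones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\I q_t+q_{xx}+2q^2(x,t)\bar q(-x,t)=0$ for an arbitrary compact perturbation of a step joining $0$ to $Ae^{2\I Bx}$. We express the long-time asymptotics of the solution as a ratio of two explicit finite sums, away from the zeros of the denominator. No restriction is placed on the zeros of the spectral functions or on the winding of their argument. The formula is uniform near every ray $x/t=\mathrm{const}$, so it includes the transition zones. Only the rays $x=\pm4Bt$ require a genericity condition. We find, in particular, sectors where the solution grows like a power of $t$, a singular kink along the $t$-axis, and a front of width $\sqrt{t\log t}$ described by the Airy function.
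\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A solution of an integrable equation that joins two different backgrounds usually splits, for large time, into sectors with different behavior and thin transition zones between them. We study this picture for the nonlocal nonlinear Schr\"odinger (NNLS) equation of Ablowitz and Musslimani \cite{AM},
\begin{equation}\label{NNLS}
\I q_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0,\qquad q(x,0)=q_0(x),
\end{equation}
where, for some $A,R>0$ and $B\in\R$,
\begin{equation}\label{data}
q_0\in L^2_{\rm loc}(\R),\qquad q_0(x)=0\ \ (x<-R),\qquad q_0(x)=Ae^{2\I Bx}\ \ (x>R).
\end{equation}

The scattering data consist of three functions $a_1,a_2,b$. The product $a_1a_2$ is complex on the real line, and its argument enters the powers of $t$ in the asymptotics. Rybalko and Shepelsky treated decaying data \cite{RS19} and steps with $B=0$ \cite{RS-DE} when this argument stays in $(-\pi,\pi)$. In \cite{RS-CMP} they allowed more winding, provided that each turn is compensated by a zero of $a_1$. For $B=0$ they also described the curves $|x|^{2-\alpha}\asymp t$, $0<\alpha<1$, which approach the transition ray $x=0$ \cite{RS-W}. Recent results on transition zones for the local equation can be found in \cite{FWZ}.

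The case $B\ne0$ is due to Rybalko, Shepelsky and Tian \cite{RST}. They assume that $a_1$ has poles at $\pm B$, that $a_1,a_2,b$ have no real zeros, and that $a_2$ has no zeros in $\C^-$. They also require the zeros of $a_1$ to be simple and prescribe the winding of $a_1a_2$. Their main results \cite[Theorems 3.4, 3.5]{RST} concern $a_1$ with at most one zero, and \cite[Proposition 4.1]{RST} gives formulas for more zeros under an interlacing condition. With $\xi=x/(4t)$, the rays $\xi=\pm B$ are left open, as is $\xi=0$ when $a_1$ has an imaginary zero.

Our main result, Theorem \ref{main}, removes the spectral assumptions and covers these rays. For every $q_0$ in \eqref{data} and every $\xi_*\neq\pm B$ it gives
\[
q(x,t)\approx 2\I\,\cT_1(x,t)/\cT_0(x,t),\qquad t\to\infty,\quad \xi\to\xi_*,
\]
with explicit finite sums $\cT_0,\cT_1$ and a uniform error bound away from the zeros of $\cT_0$. The same holds for $\xi_*=\pm B$ if $a_1a_2$ has a pole at $-B$, which is always so in the setting of \cite{RST}. Throughout, $q$ is the solution given by the Riemann--Hilbert (RH) problem, see Section \ref{sRH}.

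The following special case shows what replaces the winding assumption. Call $\xi\ne\pm B$ \emph{regular} if $(a_1a_2)(-\xi)\neq1$, $a_1\ne0$ on $-\xi+\I[0,\infty)$, and $a_2\neq0$ on $-\xi-\I[0,\infty)$. The other values of $\xi$ form a discrete set. For regular $\xi$ put
\[
\kappa=\kappa(\xi)=\tfrac1{2\pi}\bigl(\arg a_1(-\xi)+\arg a_2(-\xi)\bigr),
\]
where the arguments are continued from infinity along these \emph{vertical} half-lines.

\begin{proposition}[Rough asymptotics along regular rays]\label{rough}
Let $q_0$ satisfy \eqref{data} and let $\xi$ be regular. Put $\kappa_-=-\frac12$ if $\xi>B$ and $\kappa_-=\frac12$ otherwise. Put $\kappa_+=\frac32$ if $\xi<-B$ and $\kappa_+=\frac12$ otherwise. Then, as $t\to\infty$:
\begin{enumerate}[1)]
\item if $\kappa<\kappa_-$, then $|q|\asymp t^{\kappa-\kappa_-}\to0$;
\item if $\kappa>\kappa_+$, then $|q|\asymp t^{\kappa-\kappa_+}\to\infty$;
\item if $\kappa_-<\kappa<\frac12$, then $q=2\I c_+\bigl(1+\frac{c_+c_-}{4B^2}\bigr)^{-1}+o(1)$, away from the zeros of the bracket;
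\item if $\frac12<\kappa<\kappa_+$, then $q=2\I\bigl(\frac{(\xi+B)^2}{c_-}+\frac{(\xi-B)^2c_+}{4B^2}\bigr)+o(1)$.
\end{enumerate}
Here $c_\pm$ are the plane waves \eqref{cpm}, and the terms with $4B^2$ are absent if $c_+c_-=0$.
\end{proposition}

The growth in item 2) does not appear in \cite{RS-DE,RS-CMP,RST}, yet it occurs already for a pure step (Corollary \ref{growth}). Corollaries \ref{kink} and \ref{front} describe the rays $\xi=0$ and $\xi=B>0$ in more detail.

We use the Deift--Zhou method \cite{DZ} with known local models: parabolic cylinder functions \cite{Its}, orthogonal polynomials \cite{FIK} and Airy functions \cite{DKMVZ}. A band that shrinks with time and has a logarithmic large parameter goes back to the collisionless shock region of \cite{DVZ}. For a real spectral singularity of the local equation see \cite{Kam}. Integer shifts of a local exponent are used in \cite{RS-CMP} and, with a triangular correction at half-integers, in \cite{BL}. Here we solve each local problem for \emph{all} integer shifts, choose the dominant combination, and conjugate by a $t$-dependent diagonal matrix. The error problem then has small norm whatever the winding is.

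Section 2 sets up the RH problem. Section 3 contains the local analysis, the main theorem and its consequences. Section 4 compares the result with \cite{RST} and lists what is not covered. The shrinking band is analyzed in Appendix \ref{app}.

\medskip
\noindent\textbf{Notations.} $\sigma_1,\sigma_3$ are the Pauli matrices, $U(w)=\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$, $L(w)=\left(\begin{smallmatrix}1&0\\w&1\end{smallmatrix}\right)$, and $X^{(j)}$ is the $j$-th column of $X$. The $+$ side of a contour is on its left, and $\mathcal C$ is the Cauchy operator. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$. An empty determinant equals $1$.

\section{Inverse scattering transform and the Riemann--Hilbert problem}

\subsection{Eigenfunctions and scattering data}
Let $\Phi_1(k)$ and $\Phi_2(k)$ be the values at $x=0$ of the solutions of
\[
\Phi_x+\I k\sigma_3\Phi=\begin{pmatrix}0&q_0(x)\\-\bar q_0(-x)&0\end{pmatrix}\Phi
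\]
that equal, respectively, $e^{-\I kx\sigma_3}L\bigl(\frac{Ae^{-2\I(k-B)x}}{2\I(k-B)}\bigr)$ for $x<-R$ and $e^{-\I kx\sigma_3}U\bigl(\frac{Ae^{2\I(k+B)x}}{2\I(k+B)}\bigr)$ for $x>R$. Then $\det\Phi_j=1$, $\sigma_1\overline{\Phi_1(-\bar k)}\sigma_1=\Phi_2(k)$, and
\begin{equation}\label{entire}
\Phi_1L\Bigl(\frac{-A}{2\I(k-B)}\Bigr)\quad\text{and}\quad\Phi_2U\Bigl(\frac{-A}{2\I(k+B)}\Bigr)\quad\text{are entire.}
\end{equation}
With $\tilde b(k)=\overline{b(-\bar k)}$, write
\[
S=\Phi_2^{-1}\Phi_1=\begin{pmatrix}a_1&-\tilde b\\ b&a_2\end{pmatrix},\qquad r_1=\frac b{a_1},\qquad r_2=\frac{\tilde b}{a_2},\qquad \omega=1+r_1r_2=\frac1{a_1a_2}.
\]
The symmetry gives $\overline{a_j(-\bar k)}=a_j(k)$.

\begin{proposition}\label{spec}
The function $a_2$ is entire, and $a_1,b,\tilde b$ are analytic off $\{\pm B\}$. Moreover:
\begin{enumerate}[1)]
\item As $k\to\infty$, $b,\tilde b=o(e^{2R|\Imm k|})$. The functions $a_1-1$ in $\overline{\C^+}$ and $a_2-1$ in $\overline{\C^-}$ are $o(1)$ and $O(|\Imm k|^{-1/2})$. Hence $a_1$ and $a_2$ have finitely many zeros in these half-planes.
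\item If $a_1a_2$ has a pole at $-B$, then $a_2(-B)\ne0$. The pole is simple if $B\ne0$ and double if $B=0$.
\item $b\not\equiv0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $S=U\bigl(-\frac{Ae^{2\I(k+B)R}}{2\I(k+B)}\bigr)S^0L\bigl(\frac{Ae^{2\I(k-B)R}}{2\I(k-B)}\bigr)$, where $S^0$ is the scattering matrix of the potential restricted to $[-R,R]$. By the Neumann series, each entry of $S^0-I$ has the form $\int f(u)e^{2\I ku}du$ with $f\in L^2$. The support of $f$ lies in $[0,2R]$ for the $11$ entry, in $[-2R,0]$ for the $22$ entry, and in $[-R,R]$ for the other two. This gives the analyticity and items 1), 2).

If $b\equiv0$, then $\Res_Bb=\frac A{2\I}a_2(B)=0$ and $a_1a_2\equiv1$. So $a_2$ has exponential type and finitely many zeros, and it tends to $1$ in $\overline{\C^-}$. This forces $a_2\equiv1$, which contradicts $a_2(B)=0$.
\end{proof}

\subsection{Basic Riemann--Hilbert problem}\label{sRH}
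Put $\theta(k)=kx+2k^2t$ and
\begin{equation}\label{M0}
M_0=\begin{cases}\Phi_2L(r_1)=\Phi_1a_1^{-\sigma_3}U(a_1\tilde b),&k\in\C^+,\\
\Phi_2U(-r_2)=\Phi_1a_2^{\sigma_3}L(-a_2b),&k\in\C^-.\end{cases}
\end{equation}

\smallskip
\noindent\textbf{RH problem.} Find $M=E\,M_0e^{\I\theta\sigma_3}$, with $E(x,t,k)$ entire in $k$, such that $M\to I$ as $k\to\infty$.
\smallskip

That $E$ is entire encodes the jump $e^{-\I\theta\sigma_3}U(r_2)L(r_1)e^{\I\theta\sigma_3}$ on $\R$, the residue conditions and the behavior at $\pm B$. Under the assumptions of \cite{RST} this is the problem of \cite[Section 2.4]{RST}. The present form, in the spirit of \cite{Zhou,BM}, also makes sense for multiple and real zeros.

By Liouville's theorem, $\det E=1$ and the solution is unique. By the symmetry of $\Phi_j$ and uniqueness, the problem is solvable at $(x,t)$ and $(-x,t)$ simultaneously, and $\sigma_1\overline{M(-x,t,-\bar k)}\sigma_1=M(x,t,k)a_1^{\sigma_3}$ in $\C^+$. We define $q$ by the first formula below, and the second one follows:
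\begin{equation}\label{sol}
q(x,t)=2\I\lim_{k\to\I\infty}kM_{12}(x,t,k),\qquad \bar q(-x,t)=2\I\lim_{k\to\I\infty}kM_{21}(x,t,k).
\end{equation}
As long as \eqref{NNLS} has a solution that approaches its backgrounds fast enough, it is given by \eqref{sol}, see \cite[Section 2]{RST}. In that case $E$ is the fundamental solution of the Lax pair with $E(0,0,k)=I$. Solutions of \eqref{NNLS} may blow up, and \eqref{sol} is their usual continuation. We do not assume that the RH problem is solvable: this is part of Theorem \ref{main}.

\section{Long-time asymptotics}

Fix $\xi_*\in\R$ and put
\[
k_*=-\xi_*,\qquad k_0=-\xi,\qquad z=k-k_0,\qquad z_*=k_*-k_0=\xi-\xi_*.
\]
Thus $\theta=2tz^2-2t\xi^2$. All estimates are uniform for large $t$ and small $|z_*|$. Constants may depend on an integer index $n$, which will range over a fixed finite set.

We use the standard small-norm theorem (see \cite{DZ,DKMVZ}) in the following form. Suppose that a contour consists of a bounded number of segments, rays and circles, and that $\|V-I\|_{L^1\cap L^\infty}\le\epsilon$ is small. Then the problem $\cR_+=\cR_-V$, $\cR(\infty)=I$, has the solution $\cR=I+\mathcal C[\cR_-(V-I)]$ with $\|\cR_--I\|_{L^2}=O(\epsilon)$. The resulting pointwise bounds hold up to any arc near which $V$ is analytic with the same bound.

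\subsection{Deformation of the contour}
Let $\Sigma_1,\dots,\Sigma_4$ be the rays leaving $k_0$ in the directions $\frac\pi2-\alpha$, $\frac\pi2+\alpha$, $-\frac\pi2-\alpha$, $-\frac\pi2+\alpha$. They bound the right, top, left and bottom sectors. Choose $\alpha\in(0,\frac\pi4)$ so small that, for small $|z_*|$, the zeros of $a_1$ in the closed top sector and of $a_2$ in the closed bottom sector all have real part $k_*$. With logarithms vanishing at infinity, define
\begin{equation}\label{delta}
\log\delta(k)=\frac1{2\pi\I}\int_{\Sigma_2}\frac{\log a_1(u)}{u-k}\,du+\frac1{2\pi\I}\int_{\Sigma_3}\frac{\log a_2(u)}{u-k}\,du .
\end{equation}
Then $\delta\to1$ at infinity. Also $\log\delta=O(\log^2|z|)$ as $z\to0$, because $|u-k_*|\ge c|u-k_0|$ in small sectors around the rays. Set
\begin{equation}\label{X}
\cX=Xe^{\I\theta\sigma_3}\delta^{-\sigma_3},
\end{equation}
where $X=\Phi_2$ in the right sector, $X=\Phi_1$ in the left sector, and $X=M_0$ in the other two. By \eqref{M0}, the jumps $J=\cX_-^{-1}\cX_+$ on $\Sigma_1,\dots,\Sigma_4$ are
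\begin{equation}\label{J}
L(r_1\delta^{-2}e^{2\I\theta}),\quad U(-\tilde b\,\delta_+\delta_-e^{-2\I\theta}),\quad L\bigl(-b\,(\delta_+\delta_-)^{-1}e^{2\I\theta}\bigr),\quad U(r_2\delta^2e^{-2\I\theta}).
\end{equation}
Outside a fixed disc about $k_0$ they are $I+O(e^{-ct|z|^2})$. Put $N=E\cX$. By \eqref{M0} and Proposition \ref{spec}, $N^{-1}M\to I$ as $k\to\infty$. So it suffices to find an entire $E$ with $N\to I$, and then \eqref{sol} holds with $N$ in place of $M$.

Let $\cS$ consist of $k_0$ and of the following poles $s$ of $\cX$. By \eqref{entire} and \eqref{M0}, near each of them $\cX$ is an analytic invertible matrix times the factor shown.
\[
\begin{array}{l|l}
s=-B,\ \text{if }-B>k_* & U\bigl(\frac{A}{2\I(k+B)}\delta^2e^{-2\I\theta}\bigr)\\[3pt]
s=B,\ \text{if }B<k_* & L\bigl(\frac{A}{2\I(k-B)}\delta^{-2}e^{2\I\theta}\bigr)\\[3pt]
a_1(s)=0,\ s\in k_*+\I(0,\infty)& L(r_1\delta^{-2}e^{2\I\theta})\\[3pt]
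a_2(s)=0,\ s\in k_*-\I(0,\infty)& U(-r_2\delta^2e^{-2\I\theta})
\end{array}
\]
Let $D_s$ be the disc with center $s\in\cS$ and a small fixed radius $\varrho$, and let $D=D_{k_0}$. Outside these discs $\cX$ has no poles.

Let $\ve=\ve(x,t)\ge t^{-1/2}$ be small. We call numbers $T_n\in\C$, $n\in\Z$, \emph{weights} at $s$, with \emph{envelopes} $\hat T_n\ge0$, if the following two conditions hold.
\begin{itemize}
\item[(W1)] $T_n=O(\hat T_n)$, $\ \hat T_{n-1}\hat T_{n+1}=O(\ve^2\hat T_n^2)$, and $\{n:\hat T_n>0\}$ is an interval in $\Z$.
\item[(W2)] For each $n$ there is a row vector $H_n$, analytic on $\overline{D_s}$, such that on $\partial D_s$
\[
H_n\cX=\Bigl(\bigl(T_n+O(\ve\hat T_n)\bigr)(k-s)^n,\ \bigl(T_{n+1}+O(\ve\hat T_{n+1})\bigr)(k-s)^{-n-1}\Bigr).
\]
\end{itemize}

\subsection{Weights at the poles}

\begin{proposition}\label{poles}
Let the factor at $s\ne k_0$ be $U(w)$ (upper signs) or $L(w)$ (lower signs), where $w$ has a pole of order $m$. Put $\fm_l=\Res_s(k-s)^lw$. Then weights and envelopes at $s$ are
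\[
T_{\pm j}=\det(\fm_{l+l'})_{l,l'=0}^{j-1},\qquad \hat T_{\pm j}=t^{j(m-j)}|e^{\mp2\I\theta(s)}|^j,\qquad 0\le j\le m,
\]
and $T_n=\hat T_n=0$ for all other $n$.
\end{proposition}

\begin{proof}
Interchanging the columns reduces $L(w)$ to $U(w)$. We have $\fm_l=O(t^{m-1-l}|e^{-2\I\theta(s)}|)$, and $\fm_l=0$ for $l\ge m$. This gives (W1).

A row $(y_1,y_2)$ has the form $H\cX$ with $H$ analytic exactly when $y_1$ and $y_2-wy_1$ are analytic. For $n=-1$ take $(0,1)$. For $0\le n\le m$ let $y_1$ be the determinant with rows $(\fm_l,\dots,\fm_{l+n})$, $0\le l<n$, and last row $(1,k-s,\dots,(k-s)^n)$. Let $y_2$ be the principal part of $wy_1$. The coefficient of $(k-s)^l$ in $y_1$ is $O(t^{l-n}\hat T_n)$, and it equals $T_n$ for $l=n$. The residue of $(k-s)^lwy_1$ vanishes for $l<n$ and for $l\ge m$. For the other $l$ it is $O(t^{n-l}\hat T_{n+1})$, and it equals $T_{n+1}$ for $l=n$. For the remaining $n$ take the zero row.
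\end{proof}

In particular, the nontrivial weights at $-B$ and $B$ are $T_1=c_+$ and $T_{-1}=c_-$, where
\begin{equation}\label{cpm}
c_+=\frac A{2\I}\delta^2(-B)e^{2\I Bx-4\I B^2t},\qquad c_-=\frac A{2\I}\delta^{-2}(B)e^{2\I Bx+4\I B^2t}.
\end{equation}
We put $c_+=0$ unless $\xi_*>B$, and $c_-=0$ unless $\xi_*<-B$.

\subsection{Weights at the stationary phase point}
A direction $\xi_*\ne\pm B$ has \emph{Type I} if $(a_1a_2)(k_*)\notin\{0,1\}$, \emph{Type II} if $(a_1a_2)(k_*)=1$, and \emph{Type III} if $(a_1a_2)(k_*)=0$. The direction $\xi_*=B$ has \emph{Type IV} if $a_1a_2$ has a pole at $-B$. In Type IV with $B=0$ we consider only $\xi\ge0$, which is enough by \eqref{sol}.

\subsubsection{Types I and II}
Outside the left sector, \eqref{delta} gives
\begin{equation}\label{mu}
\delta=z^{\I\mu}e^{\chi}\bigl(1+O(|z\log z|)\bigr),\qquad \mu=\tfrac1{2\pi}\bigl(\log a_1(k_0)+\log a_2(k_0)\bigr),
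\end{equation}
where $\chi=\lim_{z\downarrow0}(\log\delta-\I\mu\log z)$. In the left sector there is an extra factor $a_1(k_0)$, and $\arg z\in(0,2\pi)$.

\begin{proposition}[Type I]\label{I}
Let $\ve=t^{-1/2}\log t$. Weights at $k_0$ are given by $T_0=1$ and
\[
\frac{T_{n+1}}{T_n}=\frac{\sqrt{2\pi}\,e^{\pi\I\rho}\,(8\I t)^{-\rho-1/2}}{r_1(k_0)\Gamma(-\rho)}\,e^{2\chi+4\I t\xi^2},\qquad\rho=n+\I\mu,
\]
with envelopes $\hat T_n=|T_n|\asymp t^{\,n\Imm\mu-n^2/2}$.
\end{proposition}

\begin{proof}
Since $e^{2\pi\I\rho}=1+(r_1r_2)(k_0)\ne1$, we have $r_1(k_0)\neq0$ and $\rho\notin\Z$. So (W1) holds.

Let $\cX^0$ be obtained from $\cX$ by replacing $\Phi_2$ with $I$, $S(k)$ with $S(k_0)$, and $\delta$ with its leading term in \eqref{mu}. Put $\zeta=(8\I t)^{1/2}z$ and $c_\rho=\sqrt{2\pi}\,\I e^{\pi\I\rho/2}/\Gamma(-\rho)$. The parabolic cylinder functions satisfy \cite[Chapter 16]{WW}
\begin{align*}
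\mathrm D_\rho(\zeta)&=e^{\pi\I\rho}\mathrm D_\rho(-\zeta)+c_\rho\mathrm D_{-\rho-1}(-\I\zeta)\\
&=\tfrac{\Gamma(1+\rho)}{\sqrt{2\pi}}\bigl(e^{\pi\I\rho/2}\mathrm D_{-\rho-1}(\I\zeta)+e^{-\pi\I\rho/2}\mathrm D_{-\rho-1}(-\I\zeta)\bigr),
\end{align*}
and $\mathrm D_\rho(\zeta)=\zeta^\rho e^{-\zeta^2/4}(1+O(\zeta^{-2}))$ in closed subsectors of $|\arg\zeta|<\frac{3\pi}4$. Take
\[
(f_1,f_2)=\bigl(\mathrm D_\rho(\zeta),\,-c_\rho r_1(k_0)^{-1}\mathrm D_{-\rho-1}(-\I\zeta)\bigr).
\]
Then $f_1+r_1(k_0)f_2=e^{\pi\I\rho}\mathrm D_\rho(-\zeta)$, and $f_2-r_2(k_0)f_1$ is a multiple of $\mathrm D_{-\rho-1}(\I\zeta)$. Hence a constant multiple $y_n$ of $(f_1,f_2)\cX^0$ equals $(T_nz^n,T_{n+1}z^{-n-1})$ in all four sectors, with relative error $O(\zeta^{-2})$ in each entry.

Let $Z$ have the rows $y_n/T_n$ and $y_{n-1}/T_n$. Then $\det Z=1$ by Liouville's theorem. Conjugate all matrices by $(\sqrt t\,T_{n+1}/T_n)^{-\sigma_3/2}$. After this, $Zt^{n\sigma_3/2}$ depends only on $\zeta$ and on parameters in a compact set. By \eqref{mu}, the off-diagonal entries of \eqref{J} differ from those of the jumps $J^0$ of $\cX^0$ by factors $1+O(|z\log z|)$. Therefore
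\[
V=Z_-J(J^0)^{-1}Z_-^{-1}=I+O(\ve e^{-c|\zeta|^2}),\qquad |z|<2\varrho .
\]
The small-norm problem with jump $V$ on this part of the rays has a solution with $\cR=I+O(\ve t^{-1/2})$ on $\partial D$. The matrix $\cR Z\cX^{-1}$ has no jumps, and its singularity at $k_0$ is removable. Undoing the conjugation, we obtain (W2) from the first row of $T_n\cR Z$.
\end{proof}

In Type II, the value $n_*$ of $-\I\mu$ at $k_0=k_*$ is an integer. Let $r_j^0=\beta_j(k-k_*)^{m_j}$ be the leading Taylor term of $r_j$ at $k_*$, so that $m_1+m_2\ge1$. Put $d=e^\chi t^{-(n_*+\I\mu)/2}$ and $h_0=|z_*|+t^{-1/2}$.

\begin{proposition}[Type II]\label{II}
Let $\ve=|z_*|+t^{-1/2}\log t$. Weights and envelopes at $k_0$ are, for $j\geq0$,
\begin{align*}
T_{n_*+j}&=\det\Bigl(\frac{-d^2}{2\pi\I}\int_{e^{-\pi\I/4}\R}z^{l+l'}r_2^0e^{-2\I\theta}dz\Bigr)_{l,l'=0}^{j-1},&\hat T_{n_*+j}&=(h_0^{m_2}|d|^2)^jt^{-j^2/2},\\
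T_{n_*-j}&=\det\Bigl(\frac{-d^{-2}}{2\pi\I}\int_{e^{\pi\I/4}\R}z^{l+l'}r_1^0e^{2\I\theta}dz\Bigr)_{l,l'=0}^{j-1},&\hat T_{n_*-j}&=(h_0^{m_1}|d|^{-2})^jt^{-j^2/2}.
\end{align*}
\end{proposition}

\begin{proof}
The substitution $\zeta=\sqrt t\,z$ gives (W1). We prove (W2) for $n=n_*+j$, $j\ge0$. For $n<n_*$ one interchanges the columns.

Put $\tilde\cX=\cX z^{-n_*\sigma_3}$ for $|\zeta|>1$. For $|\zeta|<1$ define $\tilde\cX$ by \eqref{X} with $\delta$ replaced by $d$, or by $a_1d$ in the left sector. Outside the left sector we have $z^{n_*}\delta=d\,\zeta^{n_*+\I\mu}(1+O(|z\log z|))$. Moreover $n_*+\I\mu=O(|z_*|)$, $a_1a_2=1+O(k-k_*)$ and $h_0^{m_1+m_2}\le\ve$. Hence, after conjugation by $(h_0^{m_2}d^2)^{-\sigma_3/2}$, the jumps of $\tilde\cX$ in $|z|<2\varrho$ are $V^0+O(\ve e^{-c|\zeta|^2})$. Here
\[
V^0=U(w),\qquad w=h_0^{-m_2}r_2^0e^{-2\I\theta}=O(e^{-c|\zeta|^2}),
\]
on the line $\Sigma_2\cup\Sigma_4$ oriented downwards, and $V^0=I$ on $\Sigma_1\cup\Sigma_3\cup\{|\zeta|=1\}$.

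The operator $f\mapsto\mathcal C_-[f(V^0-I)]$ is bounded on $L^2$ and has square zero. So the singular integral equation for the perturbed jumps is uniformly solvable. For each $l\ge0$ we obtain a row $e_l=(\zeta^l,0)+\mathcal Cf_l$ with the jumps of $\tilde\cX$. Its density $f_l$ equals $(\zeta^l,0)(V^0-I)$ up to a term whose absolute moments are all $O(\ve)$. In the expansion of the second entry of $e_l$, the coefficient of $\zeta^{-l'-1}$ is therefore
\[
\fm_{l',l}=-\frac1{2\pi\I}\int\zeta^{l+l'}w\,d\zeta+O(\ve).
\]
Form the determinant with rows $(\fm_{l',0},\dots,\fm_{l',j})$, $0\le l'<j$, and last row $(e_0,\dots,e_j)$. It is an analytic row times $\tilde\cX$. On $\partial D$, where $|\zeta|\asymp\sqrt t$, it equals $\bigl((\Delta_j+O(\ve))\zeta^j,(\Delta_{j+1}+O(\ve))\zeta^{-j-1}\bigr)$. Here $\Delta_j$ is the $j\times j$ Hankel determinant of the moments of $-w/(2\pi\I)$. Undoing the scaling and the conjugation gives (W2).
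\end{proof}

\subsubsection{Types III and IV}
Here $|\mu|\to\infty$ as $k_0\to k_*$, and a short band opens at $k_0$. Let $m$ be the order of the zero or pole of $a_1a_2$ at $k_*$. Put
\begin{equation}\label{scales}
h=|z_*|+\sqrt{\frac{\log t}t},\qquad \nu=\frac m{2\pi}\log\frac1h,\qquad \ell=\sqrt{\frac\nu{2t}},\qquad\ve=\frac1\nu .
\end{equation}
Note that $\ell+|z_*|\asymp h$ and $h+\ell\log^2t=O(\ve)$. Define
\begin{gather*}
Q=\sqrt{z^2-\ell^2}\sim z,\qquad\varphi=\frac{z+Q}\ell,\qquad \langle f\rangle=\frac1\pi\int_{-\ell}^\ell\frac{f(u)\,du}{\sqrt{\ell^2-u^2}},\\
\fg=-4\I t\int_\ell^zQ(u)\,du=-2\I tzQ+\I\nu\log\varphi=-\tfrac{2\I}3\sigma^{3/2},
\end{gather*}
where $\log\varphi$ and the powers of $\sigma=\sigma(z)$ are positive for $z>\ell$.

We first describe a model that serves both types. Let $G=(g_{ij})$ be analytic and bounded near $|z|\le2\varrho$, with $\det G=1$. Assume that $g_{jj}/(z-z_*)^{m_j}$ is bounded together with its inverse, where $m_1+m_2=m$. The point $z_*$ may be complex, subject to
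\begin{equation}\label{side}
\Ree z_*\ge0\ \text{ if }m_1>0,\qquad \Ree z_*\le0\ \text{ if }m_2>0.
\end{equation}
Let $\theta-2tz^2$ be a real constant. Let $\log\Delta=O(\log^2|z|)$ be analytic off $\R$, with additive jumps $\log g_{11}$ on $z<0$ and $-\log g_{22}$ on $z>0$, for branches with bounded imaginary parts. Take four sectors with vertex $0$, bounded by one fixed ray in each open quadrant. Define $\cY$ in the top, bottom, right and left sectors as
\[
Ge^{\I\theta\sigma_3}\Delta^{-\sigma_3},\quad e^{\I\theta\sigma_3}\Delta^{-\sigma_3},\quad U\Bigl(\frac{g_{12}}{g_{22}}\Bigr)e^{\I\theta\sigma_3}\Delta_-^{-\sigma_3},\quad L\Bigl(\frac{g_{21}}{g_{11}}\Bigr)e^{\I\theta\sigma_3}\Delta_-^{-\sigma_3},
\]
where $\Delta_-$ is continued from below. Put $\beta=g_{12}(z_*)$, $F=\log\Delta_++\log\Delta_-$ and $K=\exp\langle F-2\I\theta\rangle$.

When $\log g_{22}\equiv0$ and $z_*\geq0$, define also, with all functions evaluated at $z=z_*-\I0$,
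\begin{equation}\label{An}
\begin{split}
\lambda_n&=\log\Delta-\frac Q2\Bigl\langle\frac{F(u)}{z-u}\Bigr\rangle+\bigl(n+\tfrac12-\I\nu\bigr)\log\varphi,\\
\sA_n&=\Ai(-\sigma)\cosh\lambda_n-\I\Ai'(-\sigma)\frac{\sinh\lambda_n}{\sigma^{1/2}},\\
\hat\sA_n&=e^{|\Ree\lambda_n|}\Bigl(|\Ai(-\sigma)|+\frac{|\Ai'(-\sigma)|}{\nu^{1/3}+|\sigma|^{1/2}}\Bigr).
\end{split}
\end{equation}
Clearly $|\varphi|^{-1}\le\hat\sA_n/\hat\sA_{n-1}\le|\varphi|$ and $\ell|\varphi|\asymp h$ at this point.

\begin{lemma}\label{band}
For each $n$ there is a row $H_n$, analytic in $|z|\le\varrho$, such that
\[
H_n\cY=\bigl(z^n(1+O(\ve)),\ \I\beta K(\ell/2)^{2n+1}z^{-n-1}(1+O(\ve))\bigr),\qquad|z|=\varrho .
\]
If $\log g_{22}\equiv0$ and $z_*\ge0$, then $\lambda_n=O(|\varphi|)$ and $\sA_n=O(\hat\sA_n)$. In that case the second entry of $H_n(z_*)$ is $c\,(\ell/2)^n(\sA_n+O(\ve\hat\sA_n))$, where $c\neq0$ does not depend on $n$.
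\end{lemma}

The proof is in Appendix \ref{app}.

\begin{proposition}[Type III]\label{III}
Continue $\log\delta$ from the left and right sectors to the line $k=k_0+\I u$, and let $K=\exp\langle\log\delta_{\rm left}+\log\delta_{\rm right}-2\I\theta\rangle$. With \eqref{scales}, weights at $k_0$ are
\[
T_n=(-1)^{n(n-1)/2}\bigl(\tilde b(k_*)K\bigr)^n(\ell/2)^{n^2},\qquad\hat T_n=|T_n|.
\]
\end{proposition}

\begin{proof}
Use the variable $-\I z$, the phase $-\theta$ and $G=\sigma_1S\sigma_1$. Let $\Delta$ be $1/\delta$, continued as in the statement. Then $\cX\sigma_1=\Phi_2\sigma_1\cY$. Condition \eqref{side} holds because $-\I z_*$ is imaginary. The constants $\beta$ and $K$ of the lemma become $b(k_*)=1/\tilde b(k_*)$ and $1/K$. Take the row of index $-n-1$ and interchange its entries. A multiple of it satisfies (W2) with $T_{n+1}/T_n=(-1)^n\tilde b(k_*)K(\ell/2)^{2n+1}$. Finally, (W1) follows from $\ell=O(\ve)$.
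\end{proof}

\begin{proposition}[Type IV]\label{IV}
Let $\log\Delta$ be the continuation of $\log\delta$ from the top and bottom sectors to the two half-discs, and let $K=\exp\langle F-2\I\theta\rangle$. For $z_*\ge0$ define $\sA_n,\hat\sA_n$ by \eqref{An}. For $z_*<0$ put $\sA_n=\varphi(z_*-\I0)^{-n}$ and $\hat\sA_n=|\sA_n|$. With \eqref{scales}, weights and envelopes at $k_0$ are
\[
T_n=(-AK/2)^n(\ell/2)^{n(n-1)}\sA_{n-1},\qquad \hat T_n=|AK/2|^n(\ell/2)^{n(n-1)}\hat\sA_{n-1}.
\]
\end{proposition}

\begin{proof}
We have $\hat T_{n-1}\hat T_{n+1}=O(h^2\hat T_n^2)$, so (W1) follows from Lemma \ref{band}. Put $p=k+B=z-z_*$. Since $a_2(-B)\ne0$, the continuation $M_0^-=(\Phi_2^{(1)},\Phi_1^{(2)}/a_2)$ of $M_0$ from $\C^-$ is analytic near $-B$. By \eqref{entire} and \eqref{M0}, $pr_2$ is then analytic and equals $\beta=\frac A{2\I}$ at $-B$. Hence $r_1/p=(\omega-1)/(pr_2)$ is analytic as well.

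Let $z_*<0$, so that $B\ne0$ and $m=1$. Apply the lemma to $G=\left(\begin{smallmatrix}\omega/p&pr_2\\ r_1/p&p\end{smallmatrix}\right)$, with $\Delta$ replaced by $\Delta/p$ in the upper half-disc. Here $m_1=0$, $m_2=1$ and $\cX=M_0^-\cY$. The replacement divides $K$ by $\exp\langle\log(u+\I0-z_*)\rangle=-\frac\ell2\varphi(z_*-\I0)$. This gives (W2).

Let $z_*\ge0$. Apply the lemma to $G=\left(\begin{smallmatrix}\omega&pr_2\\ r_1/p&1\end{smallmatrix}\right)$, for which $m_1=m$ and $m_2=0$. Now
\[
\cX=M_0^-\diag(1,p)\,\cY\diag(1,p^{-1}).
\]
So $H\cY\diag(1,p^{-1})$ is an analytic row times $\cX$ whenever $H$ is analytic and its second entry vanishes at $z_*$. Let $c\psi_n$ be the second entry of $H_n(z_*)$, and take $H=\psi_{n-1}H_n-\psi_nH_{n-1}$. The numbers $\hat\psi_n=(\ell/2)^n\hat\sA_n$ satisfy $\hat\psi_n=O(h\hat\psi_{n-1})$ and $\ell^2\hat\psi_{n-1}=O(h\hat\psi_n)$. Also $p=z(1+O(h))$ on $\partial D$. Therefore, on $\partial D$,
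\[
H\cY\diag(1,p^{-1})=\Bigl(\bigl(\psi_{n-1}+O(\ve\hat\psi_{n-1})\bigr)z^n,\ -\I\beta K(\ell/2)^{2n-1}\bigl(\psi_n+O(\ve\hat\psi_n)\bigr)z^{-n-1}\Bigr).
\]
Since $-\I\beta=-A/2$, a multiple of this row satisfies (W2).
\end{proof}

\subsection{The main result}
Let $T^s_n,\hat T^s_n$, $s\in\cS$, be the weights and envelopes of Propositions \ref{poles}--\ref{II}, \ref{III} and \ref{IV}. For $\mathbf n=(n_s)\in\Z^{\cS}$ put
\begin{equation}\label{tau}
W(\mathbf n)=\prod_sT^s_{n_s}\prod_{\{s,s'\}}(s-s')^{2n_sn_{s'}},\qquad
\cT_n=\sum_{\sum n_s=n}W(\mathbf n),\qquad \hat\cT_n=\sum_{\sum n_s=n}\ \prod_s\hat T^s_{n_s},
\end{equation}
where $\{s,s'\}$ runs over unordered pairs of distinct points. The sums are finite, because only $k_0$ has infinitely many nonzero weights.

\begin{theorem}\label{main}
Let $q_0$ satisfy \eqref{data}. Assume that $\xi_*\ne\pm B$, or that $\xi_*=B$ and $a_1a_2$ has a pole at $-B$. For every $\eta>0$ there are $t_0,\xi_0>0$ with the following property. If
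\[
t\ge t_0,\qquad|\xi-\xi_*|\le\xi_0,\qquad|\cT_0|\ge\eta\,\hat\cT_0
\]
(and $\xi\ge0$ in case $\xi_*=B=0$), then the RH problem is solvable at $(\pm x,t)$, and
\begin{equation}\label{asy}
q(x,t)=2\I\,\frac{\cT_1}{\cT_0}+O\Bigl(\ve\,\frac{\hat\cT_1}{\hat\cT_0}\Bigr),\qquad
\bar q(-x,t)=2\I\,\frac{\cT_{-1}}{\cT_0}+O\Bigl(\ve\,\frac{\hat\cT_{-1}}{\hat\cT_0}\Bigr)
\end{equation}
uniformly. Here $\ve=t^{-1/2}\log t$ in Type I, $\ve=|\xi-\xi_*|+t^{-1/2}\log t$ in Type II, and $\ve\asymp\bigl|\log(|\xi-\xi_*|+t^{-1/2})\bigr|^{-1}$ in Types III and IV.
\end{theorem}

In every case $\ve\to0$ as $t\to\infty$ and $\xi\to\xi_*$, at any relative speed. The second formula in \eqref{asy}, with $\xi_*=B$, covers the direction $-B$.

\begin{proof}
\textbf{Step 1. The dominant term.} Choose $\mathbf n$ with $\sum n_s=0$ for which $|W(\mathbf n)|$ is largest. Then $|W(\mathbf n)|\asymp|\cT_0|\asymp\hat\cT_0$, and hence $|T^s_{n_s}|\asymp\hat T^s_{n_s}>0$ for all $s$. Put
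\[
\hat u_s=\hat T^s_{n_s+1}/\hat T^s_{n_s},\qquad\hat v_s=\hat T^s_{n_s-1}/\hat T^s_{n_s},\qquad\Lambda=\max_s\hat u_s>0 .
\]
Moving one unit from $n_{s'}$ to $n_s$ gives another term of $\hat\cT_0$. Thus $\hat u_s\hat v_{s'}=O(1)$ for $s\neq s'$, while $\hat u_s\hat v_s=O(\ve^2)$ by (W1). So $\hat u_s/\Lambda$ and $\Lambda\hat v_s$ are bounded, and the smaller of the two is $O(\ve)$. Split $\cS=\cS_+\sqcup\cS_-$ so that $\Lambda\hat v_s=O(\ve)$ on $\cS_+$ and $\hat u_s/\Lambda=O(\ve)$ on $\cS_-$.

Let $\Pi=\prod_s(k-s)^{n_s}$ and $\Pi_s=\Pi\,(k-s)^{-n_s}$. Note that $\Pi(\infty)=1$. Define
\[
u_s=\frac{\Pi_s(s)^2\,T^s_{n_s+1}}{\Lambda\,T^s_{n_s}}\quad(s\in\cS_+),\qquad v_s=\frac{\Lambda\,T^s_{n_s-1}}{\Pi_s(s)^2\,T^s_{n_s}}\quad(s\in\cS_-).
\]
Write the indices in \eqref{tau} as $\mathbf n+\mathbf e$. By (W1), $\Lambda^{-e}\hat T^s_{n_s+e}/\hat T^s_{n_s}$ is bounded, and for $s\in\cS_\pm$ it is $O(\ve)$ unless $e\in\{0,\pm1\}$, with the matching sign. Consequently $\hat\cT_1\asymp\Lambda\hat\cT_0$, and for $j=0,1$
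\begin{equation}\label{tj}
\frac{\cT_j}{\Lambda^jW(\mathbf n)}=\tau_j+O(\ve),\qquad
\tau_j=\sum_{\substack{I_\pm\subset\cS_\pm\\|I_+|-|I_-|=j}}\ \prod_{I_+}u_s\prod_{I_-}v_s\prod_{\{s,s'\}}(s-s')^{2e_se_{s'}},
\end{equation}
where $e_s=\pm1$ on $I_\pm$ and $e_s=0$ elsewhere. In particular $|\tau_0|\asymp1$.

\textbf{Step 2. Transformation of the RH problem.} Let $P_s$ have the rows $H_{n_s}\cX/T^s_{n_s}$ and $H_{n_s-1}\cX/T^s_{n_s}$ from (W2). We seek $N$ in the form
\[
N=\Lambda^{\sigma_3/2}\tilde N\Lambda^{-\sigma_3/2}\cdot\begin{cases}\Pi^{\sigma_3}&\text{outside the discs},\\ \Pi_s^{\sigma_3}P_s&\text{in }D_s.\end{cases}
\]
Then $N\cX^{-1}$ is entire and $N\to I$, provided that $\tilde N$ is sectionally analytic, tends to $I$, and has the following jumps.

On $\partial D_s$ we need $\tilde N_{\rm out}=\tilde N_{\rm in}V_s$ with $V_s=\Lambda^{-\sigma_3/2}\Pi_s^{\sigma_3}P_s\Pi^{-\sigma_3}\Lambda^{\sigma_3/2}$. By (W2) and Step 1, $V_s=V_s^0+O(\ve)$, where
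\[
V_s^0=U\Bigl(\frac{u_s}{k-s}\,\frac{\Pi_s(k)^2}{\Pi_s(s)^2}\Bigr)\quad(s\in\cS_+),\qquad V_s^0=L\Bigl(\frac{v_s}{k-s}\,\frac{\Pi_s(s)^2}{\Pi_s(k)^2}\Bigr)\quad(s\in\cS_-).
\]
On the rays outside $D$ the jumps are \eqref{J} conjugated by $\Lambda^{-\sigma_3/2}\Pi^{\sigma_3}$. Since $|\Imm\theta(s)|=4t|z_*\Imm s|$ for $s\in\cS$, the explicit envelopes give $|\log\Lambda|=O(t|z_*|+\log^2t)$. If $\xi_0$ is small, these jumps are therefore still $I+O(e^{-ct|z|^2})$.

\textbf{Step 3. The model problem.} Keep only the jumps $V_s^0$. The solution is $Y$ outside the discs and $Y(V_s^0)^{-1}$ in $D_s$, where
\[
Y^{(1)}=\binom10+\sum_{s\in\cS_-}\frac{v_sY^{(2)}(s)}{k-s},\qquad Y^{(2)}=\binom01+\sum_{s\in\cS_+}\frac{u_sY^{(1)}(s)}{k-s}.
\]
Let $\mathsf u,\mathsf v$ be the diagonal matrices with entries $u_s,v_s$. Let $\mathsf C=(\frac1{s-s'})_{s\in\cS_+,s'\in\cS_-}$, and let $\mathbf 1$ be a column of ones. The linear system for the residues of $Y^{(2)}$ has the matrix $\mathsf M=I+\mathsf u\mathsf C\mathsf v\mathsf C^T$, and
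\[
\lim_{k\to\infty}kY_{12}=\mathbf 1^T\mathsf M^{-1}\mathsf u\mathbf 1=\frac{\det(\mathsf M+\mathsf u\mathbf 1\mathbf 1^T)}{\det\mathsf M}-1 .
\]
By Cauchy's determinant formula, the squared minors of $(\mathsf C,\mathbf 1)$ are the products over $\{s,s'\}$ in \eqref{tj}. The Cauchy--Binet formula then gives $\det\mathsf M=\tau_0$ and $\det(\mathsf M+\mathsf u\mathbf 1\mathbf 1^T)=\tau_0+\tau_1$. So the model solution exists, has determinant $1$ and is uniformly bounded.

The quotient of $\tilde N$ by the model solution solves a small-norm problem with $\epsilon=O(\ve)$. Hence $\tilde N$ exists and $q=2\I\Lambda(\tau_1/\tau_0+O(\ve))$. By \eqref{tj}, this is the first formula in \eqref{asy}. For the second, take $\Lambda^{-1}=\max_s\hat v_s$ and use the $21$ entry.
\end{proof}

\begin{remark}
The condition $|\cT_0|\ge\eta\hat\cT_0$ is the usual exclusion of the zeros of a denominator, since the envelopes are the actual sizes of the weights. In Types I and III, and at simple poles, $|T_n|\asymp\hat T_n$ directly. At a pole of order $m>1$ the same holds because $|\theta'(s)|\asymp t$ and $\det\bigl(1/(m-1-l-l')!\bigr)_{l,l'=0}^{j-1}\neq0$. In Type II it holds outside neighborhoods of finitely many values of $\sqrt t\,z_*$, which are the roots of a polynomial. In Type IV it can fail only in the oscillatory range of the Airy function.
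\end{remark}

\subsection{Sectors and transition zones}

\begin{proof}[Proof of Proposition \ref{rough}]
A regular direction $\xi_*=\xi$ has Type I, $\Imm\mu=\kappa$, and $\cS\subset\{k_0,B,-B\}$. With the weights $T_n$ of Proposition \ref{I},
\begin{equation}\label{reg}
\cT_n=\Bigl(1+\frac{c_+c_-}{4B^2}\Bigl(\frac{\xi-B}{\xi+B}\Bigr)^{2n}\Bigr)T_n+c_+(\xi-B)^{2n-2}T_{n-1}+\frac{c_-T_{n+1}}{(\xi+B)^{2n+2}} .
\end{equation}
Since $|T_{n+1}/T_n|\asymp t^{\kappa-n-1/2}$, in each of the four cases one power of $t$ dominates in $\cT_0$ and one in $\cT_1$. Theorem \ref{main} gives the result.
\end{proof}

Formulas \eqref{asy} and \eqref{reg} also hold when $\kappa$ is a half-integer, where two powers of $t$ may balance. This covers the rays $\xi=\pm\omega_j$, $1\le j\le n$, which are excluded in \cite[Proposition 4.1]{RST}.

\begin{corollary}[Growth for a pure step]\label{growth}
Let $q_0=0$ for $x\le R$ and $q_0=Ae^{2\I Bx}$ for $x>R$, with $A\ge2B>\pi/R$. Then $\kappa(\xi)>\frac12$ and $|q(4\xi t,t)|\asymp t^{\kappa(\xi)-1/2}\to\infty$ for all $\xi$ in some interval $(\frac\pi{2R}-c,\frac\pi{2R})$.
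\end{corollary}

\begin{proof}
Here $S^0=I$, so $a_2=1$ and $a_1=1+\frac{A^2e^{4\I kR}}{4(k^2-B^2)}$. Let $k'=-\frac\pi{2R}\in(-B,0)$. Then $\Imm a_1(k'+\I y)>0$ for $y>0$, and $a_1(k')<0$. So $\xi=\frac\pi{2R}$ and all nearby directions are regular, and $\kappa(\frac\pi{2R})=\frac12$. For real $k$ slightly larger than $k'$ we have $\Imm a_1(k)<0$. By continuity of $\kappa$, this means $\kappa(-k)>\frac12=\kappa_+$.
\end{proof}

The next two corollaries concern the rays left open in \cite[Section 4]{RST}. We write them out for $B>0$. For $B<0$ the sums \eqref{tau} have more terms.

\begin{corollary}[The ray $\xi=0$]\label{kink}
Let $B>0$. Suppose that the only zero of $a_1$ on $\I[0,\infty)$ is a simple zero $\I k_1$, $k_1>0$, and that $a_2\ne0$ on $-\I[0,\infty)$. (This holds in Case I of \cite{RST}.) Put $\nu_0=\frac1{2\pi}\log|a_1(0)a_2(0)|$. There are real constants $\alpha_1,\alpha_2$ such that, for bounded $x$,
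\[
q(x,t)=\frac{2k_1e^{\I\alpha_1}t^{-\I\nu_0}}{1-e^{\I\alpha_2}t^{-\I\nu_0}e^{-2k_1x-4\I k_1^2t}}+O(t^{-1/2}\log t)
\]
wherever the denominator is bounded away from zero. In particular, $\limsup_{t\to\infty}|q(0,t)|=\infty$.
\end{corollary}

\begin{proof}
The functions $a_j$ are real on the imaginary axis, and $\Sigma_2$ passes to the left of $\I k_1$. So $\xi_*=0$ has Type I, $\cS=\{k_0,\I k_1\}$, and $\mu=\nu_0+\frac\I2+O(1/t)$ for bounded $x$. Up to factors $1+O(\ve)$, the weights are $T^{k_0}_1=u:=C_1t^{-\I\nu_0}$ and $T^{\I k_1}_{-1}=v:=C_2e^{-2k_1x-4\I k_1^2t}$, with nonzero constants $C_j$. Also $T^{k_0}_2,T^{k_0}_{-1}=O(1/t)$. By Theorem \ref{main},
\[
q(x,t)=\frac{2\I u}{1-uv/k_1^2}+O(\ve),\qquad\bar q(-x,t)=\frac{2\I v}{1-uv/k_1^2}+O(\ve).
\]
Along a sequence $t\to\infty$ on which the phases converge, these two formulas yield an identity between functions of $x$. Comparing moduli as $x\to0$ gives $|C_1|=|C_2|$. Comparing them as $x\to-\infty$ gives $|C_1|=k_1$.
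\end{proof}

\begin{corollary}[The ray $\xi=B$]\label{front}
Let $B>0$ and let $a_1a_2$ have a pole at $-B$. Suppose that $a_1$ in $\overline{\C^+}$ and $a_2$ in $\overline{\C^-}$ have no zeros with $\Ree k\le-B$. (This holds in \cite[Theorems 3.4, 3.5]{RST}.) Then, for $\xi$ near $B$ and wherever $|\sA_{-1}|\ge\eta\hat\sA_{-1}$,
\[
q(x,t)=-\I AK\Bigl(\frac{\sA_0}{\sA_{-1}}+O\Bigl(\frac{\hat\sA_0}{\nu\hat\sA_{-1}}\Bigr)\Bigr).
\]
Let $-\vartheta$ be the limit of $\arg(a_1a_2)(k)$ as $k\uparrow-B$, continued from $-\infty$. Then, for some $C>0$,
\[
|q(4Bt,t)|\sim C\Bigl(\frac{\log t}t\Bigr)^{\vartheta/(2\pi)}.
\]
\end{corollary}

\begin{proof}
Here $\cS=\{k_0\}$, so the first formula follows from Theorem \ref{main} and Proposition \ref{IV}. On the ray itself, $z_*=0$, $|\varphi|=1$ and $\sigma\to-\infty$. Thus $\sA_n=\Ai(-\sigma)e^{-\lambda_n}(1+O(\ve))$, $|\sA_n|\asymp\hat\sA_n$, and $|q|\sim A|K|$. Deforming the rays in \eqref{delta} onto $(-\infty,-B)$, we find, as $u\to0$,
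\[
\Ree F(u)=-\frac1\pi\,\mathrm{v.p.}\int_{-\infty}^{-B}\frac{\arg(a_1a_2)(k)}{k+B-u}\,dk=\frac\vartheta\pi\log|u|+\mathrm{const}+o(1).
\]
So $|K|\sim C'\ell^{\vartheta/\pi}$, where $\ell^2\sim\frac{\log t}{8\pi t}$.
\end{proof}

The oscillations of the front begin at the turning point $z_*=\ell$, that is, at $x-4Bt\sim\sqrt{(2/\pi)\,t\log t}$.

\section{Concluding remarks}
\begin{enumerate}[i)]
\item \emph{Comparison with \cite{RST}.} In the setting of \cite{RST}, the argument principle shows that $\kappa(\xi)$ equals their $\Imm\nu(-\xi)$ minus the number of zeros $p_j$ of $a_1$ with $\Ree p_j<-\xi$. Outside the left sector, our $\delta$ is theirs times $\prod\frac{k+\xi}{k-p_j}$. With these relations, items 1) and 3) of Proposition \ref{rough} give their decaying, plane wave and periodic sectors. The plane wave amplitude acquires the factors $(\xi-B)^2(B+p_j)^{-2}$, where \cite[Proposition 4.1, item 1]{RST} has the values of these factors at $B=0$.

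\item \emph{What is not covered.} The only directions missing from Theorem \ref{main} are $\xi=\pm B$ for data such that $a_1a_2$ has no pole at $-B$. This means $a_2(-B)b(-B)=0$ if $B\ne0$, and $a_2(0)=0$ if $B=0$. All other directions are covered for these data too. We do not describe $q$ near the zeros of $\cT_0$, and we do not claim uniformity as $|\xi|\to\infty$. As in the theorems of \cite{RST}, the perturbation of the step is compactly supported.
\end{enumerate}

\appendix
\section{Proof of Lemma \ref{band}}\label{app}

\textbf{Step 1. A scalar function.} Put $\gamma=g_{22}(\ell)$ and, for $\pm\Imm z>0$,
\[
\cE=\log\Delta-\frac Q2\Bigl\langle\frac{F(u)}{z-u}\Bigr\rangle-\I\nu\log\varphi\pm\frac12\log\gamma,\qquad\Omega=\fg+\cE+n\log\varphi .
\]
On the band $(-\ell,\ell)$ we have $\cE_++\cE_-=0$ and $\Omega_++\Omega_-=0$. Off the band,
\[
\cE_+-\cE_-=\begin{cases}\log g_{22}(\ell)-\log g_{22}(z),&z>\ell,\\ \log g_{11}(z)+\log\gamma+2\pi\nu,&z<-\ell.\end{cases}
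\]
By \eqref{side}, $|\gamma g_{11}(-\ell)|\asymp h^m=e^{-2\pi\nu}$. Also $(\log g_{22})'=O(1/|z|)$ for $|\arg z|\le\frac\pi3$, and $(\log g_{11})'=O(1/|z|)$ for $|\arg(-z)|\le\frac\pi3$. So the two jumps are analytic in these sectors and are $O(1+|\log|z/\ell||)$ there.

The function $\cE/Q$ is analytic across the band, its singularity at $0$ being removable. It is $O(|z\mp\ell|^{-1/2})$ at $\pm\ell$, and $O(\log^2t)$ on $|z|=2\varrho$. Cauchy's formula gives
\[
\cE(z)=\frac{Q(z)}{2\pi\I}\int_{\ell<|u|<2\varrho}\frac{(\cE_+-\cE_-)(u)}{Q(u)(u-z)}\,du+O(|Q(z)|\log^2t),\qquad|z|\le\tfrac32\varrho .
\]
Rescaling by $\ell$, we conclude that
\begin{equation}\label{Eb}
\cE=O(|\varphi|),\qquad|z|\le\tfrac32\varrho .
\end{equation}
On $|z|=\varrho$, direct expansion gives
\begin{equation}\label{Ob}
\Omega=\log\Delta-\I\theta\pm\tfrac12\log\gamma-\tfrac12\log K+n\log(2z/\ell)+O(\ell\log^2t).
\end{equation}

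\textbf{Step 2. Opening the lenses.} We seek an analytic matrix $\mathbf H$ in $|z|<\frac32\varrho$ through
\[
Y=\mathbf HG(\beta\gamma)^{\sigma_3/2}e^{-\Omega\sigma_3}\quad(\Imm z>0),\qquad Y=\mathbf H(\beta/\gamma)^{\sigma_3/2}e^{-\Omega\sigma_3}\quad(\Imm z<0).
\]
The jump of $Y$ on $\R$ must be
\[
\begin{pmatrix}\gamma g_{11}e^{\Omega_--\Omega_+}&\beta^{-1}g_{12}e^{\Omega_++\Omega_-}\\ \beta g_{21}e^{-\Omega_+-\Omega_-}&\gamma^{-1}g_{22}e^{\Omega_+-\Omega_-}\end{pmatrix}.
\]
Its $22$ entry is $1$ for $z>\ell$, and its $11$ entry is $1$ for $z<-\ell$. Factor it there into two triangular matrices, and move these to the rays $\ell+e^{\pm\pi\I/4}\R_+$ and $-\ell+e^{\pm3\pi\I/4}\R_+$. Denote the new matrix by $\tilde Y$. The off-diagonal entries on the upper right, lower right, upper left and lower left rays are
\[
\frac{\beta\gamma g_{21}}{g_{22}}e^{-2\Omega},\qquad\frac{\gamma g_{12}}{\beta g_{22}}e^{2\Omega},\qquad\frac{g_{12}}{\beta\gamma g_{11}}e^{2\Omega},\qquad\frac{\beta g_{21}}{\gamma g_{11}}e^{-2\Omega}.
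\]

Take the discs $|z\mp\ell|<r\ell$, with $r>0$ small and fixed. We have $\fg'=-4\I tQ$, $\fg(\ell)=0$ and $\fg_\pm(-\ell)=\mp\pi\nu$. On the right rays $\gamma/g_{22}=O(1)$, and on the left rays $1/(\gamma g_{11})=O(e^{2\pi\nu})$. With \eqref{Eb}, it follows that the four entries are $O(e^{-c\nu|\varphi|^2})$ outside the discs.

On the band, $\fg_+$ increases from $-\pi\nu$ to $0$. There $\gamma g_{11}=O(e^{-2\pi\nu})$, $g_{22}/\gamma=O(1)$, $g_{12}/\beta=1+O(h)$ and $\beta g_{21}=-1+O(h)$. So outside the discs the jump on the band is $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)+O(e^{-c\nu})$. The constant jump is that of
\[
\mathcal N=(1-\varphi^{-2})^{-1/2}\begin{pmatrix}1&\I/\varphi\\-\I/\varphi&1\end{pmatrix}.
\]

\textbf{Step 3. The endpoints.} In the disc about $\ell$ put $\tilde\Omega=\Omega\pm\frac12\log(g_{22}/\gamma)$ for $\pm\Imm z>0$, and
\[
\lambda_n(z)=\tilde\Omega-\fg+\tfrac12\log\varphi,\qquad\lambda_{n-1}(z)=\lambda_n(z)-\log\varphi .
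\]
If $\log g_{22}\equiv0$, this agrees with \eqref{An}, and $\lambda_n=O(|\varphi|)$ by \eqref{Eb}. In the disc these functions are bounded, analytic off the band, and change sign across it. Hence $\cosh\lambda_j$ and $\sigma^{-1/2}\sinh\lambda_j$ are analytic there. The latter is $O(\nu^{-1/3})$ by the maximum principle. Outside the disc $|\sigma(z_*)|\ge c\nu^{2/3}$ for $z_*\ge0$, so $\sA_n=O(\hat\sA_n)$ in all cases.

Let $w_1,w_2$ solve $w''+\sigma w=0$ with $w_1\sim\frac12\sigma^{-1/4}e^{\fg}$ and $w_2\sim\frac\I2\sigma^{-1/4}e^{-\fg}$ as $\sigma\to+\infty$. Then $w_1-w_2=\sqrt\pi e^{-\pi\I/4}\Ai(-\sigma)$. These asymptotics can be differentiated and have relative error $O(\sigma^{-3/2})$. They hold for $\arg\sigma\in(-\frac{4\pi}3,\frac{2\pi}3)$ and $\arg\sigma\in(-\frac{2\pi}3,\frac{4\pi}3)$, respectively. The difference $w_1-w_2$ has the stated asymptotics of $w_1$ for $\arg\sigma\in(0,2\pi)$, and that of $-w_2$ for $\arg\sigma\in(-2\pi,0)$.

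Put $\sA_j[w]=w\cosh\lambda_j+\I w'\sigma^{-1/2}\sinh\lambda_j$. The matrix
\[
\mathcal H=\frac{2\sigma^{1/4}}{(\varphi-\varphi^{-1})^{1/2}}\begin{pmatrix}\sA_n[w_1]&\sA_n[w_2]\\-\I\sA_{n-1}[w_1]&-\I\sA_{n-1}[w_2]\end{pmatrix}
\]
is analytic in the disc. Define the parametrix between the two rays, above them and below them as
\[
\mathcal He^{-\tilde\Omega\sigma_3},\qquad\mathcal HL(\beta g_{21})e^{-\tilde\Omega\sigma_3},\qquad\mathcal HU(-g_{12}/\beta)e^{-\tilde\Omega\sigma_3}.
\]
It has exactly the jumps required of $\tilde Y$. On the boundary circle it equals $\mathcal N+O(\nu^{-1})+O(he^{2|\fg|})$. There $|\fg|\le Cr^{3/2}\nu$, so for small $r$ the last term is $O(h^{1/2})=O(\ve)$. The construction at $-\ell$ is the same after the change $z\to-z$, $G\to G^{-1}$, which exchanges $g_{11}$ and $g_{22}$.

\textbf{Step 4. Conclusion.} Write $\tilde Y$ as $\cR\mathcal N$ outside the discs, and as $\cR$ times the parametrix inside. The jumps of $\cR$ in $|z|<\frac32\varrho$ are $I+O(\ve e^{-c|\varphi|^2})$. The small-norm theorem in the variable $z/\ell$ gives
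\[
\cR=I+O(\ve/|\varphi|),\qquad|z|\le\varrho,
\]
away from the points where the contours meet. The resulting $\mathbf H$ has no jumps and is analytic. Let $H_n$ be its first row multiplied by $(\beta K)^{1/2}(\ell/2)^n$.

On $|z|=\varrho$ we have $\tilde Y_{11}=1+O(\ve)$ and $\tilde Y_{12}=\frac{\I\ell}{2z}(1+O(\ve))$. Passing from the lens rays to the rays of $\cY$ changes the row by triangular factors $I+O(e^{-ct})$. These are negligible because $\log|K|=O(\log^2t)$. Now \eqref{Ob} gives the first assertion.

Finally, let $\log g_{22}\equiv0$ and $z_*\ge0$. Replacing $r$ by $r/2$ if necessary, we keep $z_*/\ell$ away from the rescaled circles. The second entry of $H_n(z_*)$ is $\beta K^{1/2}(\ell/2)^n(Y_{12}e^{-\Omega})(z_*-\I0)$. If $z_*$ is in the disc about $\ell$, then $g_{12}(z_*)=\beta$ gives
\[
Y^{(2)}e^{-\Omega}=\cR\mathcal H\binom{-1}1=c'\,\cR\binom{\sA_n}{-\I\sA_{n-1}},\qquad c'=-\frac{2\sqrt\pi e^{-\pi\I/4}\sigma^{1/4}}{(\varphi-\varphi^{-1})^{1/2}}.
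\]
Outside the disc, $Y^{(2)}e^{-\Omega}$ equals $\cR\mathcal N(-e^\Omega,e^{-\Omega})^T$ for $z_*>\ell$ and $\cR\mathcal N(0,e^{-\Omega})^T$ for $z_*<\ell$. There $|\sigma|^{3/2}\ge c\nu$. So the Airy asymptotics give the same formula, with errors $O(\ve\hat\sA_n)$ and $O(\ve\hat\sA_{n-1})$ in the two entries of the vector. Since $\cR_{12}=O(\ve/|\varphi|)$ and $\hat\sA_{n-1}\le|\varphi|\hat\sA_n$, in all cases $Y_{12}e^{-\Omega}=c'(\sA_n+O(\ve\hat\sA_n))$. \qed

\end{document}
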